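\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[a4paper]{geometry}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dm}{\,\mathrm{d}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
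\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Completeness of powers of two inner functions]
{Completeness of powers of two inner functions in $L^\infty$ and $H^\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\vartheta$ and $\varphi$ be non-constant inner functions such that
$\vartheta$ is injective on a measurable subset $E$ of the unit circle $\T$ and
$\varphi$ is injective on $\T\setminus E$. We prove that, apart from one obvious
exception in degree two, the system $\vartheta^m,\;\varphi^n$, $m,n\in\Z$, is
weak-$^*$ complete in $L^\infty(\T)$. Miheisi proved this when $E$ is an arc,
both functions are continuous at its endpoints, and both have degree at least
three. When $E$ is a finite union of arcs, we prove that the non-negative powers
are weak-$^*$ complete in $H^\infty(\T)$. This answers a question of Miheisi and
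gives a short proof of the $H^\infty$ theorem of Hedenmalm and
Montes-Rodr\'iguez. We also obtain new Heisenberg uniqueness pairs.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We write $\D$ for the open unit disk, $\T$ for its boundary, and
$H^p(\T)\subseteq L^p(\T)$ for the Hardy spaces. An \emph{inner} function is an
element of $H^\infty(\T)$ that is unimodular almost everywhere.

Given inner functions $\vartheta$ and $\varphi$, we ask whether their integer
powers span a weak-$^*$ dense subspace of $L^\infty(\T)$, and whether their
non-negative powers span a weak-$^*$ dense subspace of $H^\infty(\T)$. The second
property implies the first, by complex conjugation. Both questions go back to
Hedenmalm and Montes-Rodr\'iguez, who answered them for
\[
\phi_1(z)=\exp\Big(\lambda_1\frac{z+1}{z-1}\Big),\qquad
\phi_2(z)=\exp\Big(\lambda_2\frac{z-1}{z+1}\Big),\qquad \lambda_1,\lambda_2>0.
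\]

\begin{theoremA}[Hedenmalm--Montes-Rodr\'iguez]\label{thm:HM}
Each of the following is equivalent to $\lambda_1\lambda_2\leq\pi^2$:
\begin{enumerate}[label=(\alph*)]
\item $\{\phi_1^m,\,\phi_2^n: m,n\in\Z\}$ has weak-$^*$ dense span in
$L^\infty(\T)$;
\item $\{\phi_1^m,\,\phi_2^n: m,n\geq0\}$ has weak-$^*$ dense span in
$H^\infty(\T)$.
\end{enumerate}
\end{theoremA}

\noindent
Part (a) is in \cite{hem1}. Part (b) occupies the papers \cite{hem2,hem3}, and
rests on a detailed study of the Hilbert kernel under the iterates of the
transfer operator of a Gauss-type map. Miheisi \cite{mih} recognised
$\lambda_1\lambda_2\leq\pi^2$ as a univalence condition, and extended the
sufficiency in (a) as follows.

\begin{theoremA}[Miheisi]\label{thm:M}
Suppose that inner functions $\vartheta$ and $\varphi$ are univalent on
complementary open arcs, are continuous at the two endpoints, and have degree at
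least $3$. Then $\{\vartheta^m,\,\varphi^n: m,n\in\Z\}$ has weak-$^*$ dense span
in $L^\infty(\T)$.
\end{theoremA}

\noindent
In \cite[\S1.1]{mih} it is left as an open problem whether these hypotheses also
give completeness in $H^\infty(\T)$. We know of no progress on that problem, and
of no extension of Theorem \ref{thm:M}. Recent work related to Theorem
\ref{thm:HM}, such as \cite{rr,wan}, keeps the functions $\phi_1,\phi_2$ and
perturbs the exponents.

\subsection{Main results}

We say that an inner function is \emph{injective on} a measurable set
$E\subseteq\T$ if its boundary function is one-to-one on $E$ after a null set has
been removed. We call the pair $\vartheta,\varphi$ \emph{degenerate} if
$\vartheta$ is a Blaschke product of degree $2$ and $\varphi=b\circ\vartheta$ for
an automorphism $b$ of $\D$. The model is $\vartheta=\varphi=z^2$. A degenerate
pair is injective on complementary arcs, but it does not separate the points of
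$\D$, so its powers are not complete in either sense.

Our first theorem replaces the arc in Theorem \ref{thm:M} by an arbitrary
measurable set, removes the continuity assumption, and shows that degenerate
pairs are the only exceptions.

\begin{theorem}\label{thm:L}
Let $\vartheta,\varphi$ be a non-degenerate pair of non-constant inner functions.
Suppose that, for some measurable set $E\subseteq\T$, $\vartheta$ is injective on
$E$ and $\varphi$ is injective on $\T\setminus E$. Then
$\{\vartheta^m,\,\varphi^n: m,n\in\Z\}$ has weak-$^*$ dense span in
$L^\infty(\T)$.
\end{theorem}

The second theorem solves Miheisi's problem, under weaker hypotheses than those
of Theorem \ref{thm:M}.

\begin{theorem}\label{thm:H}
If the set $E$ in Theorem \ref{thm:L} is a finite union of arcs, then
$\{\vartheta^m,\,\varphi^n: m,n\geq0\}$ has weak-$^*$ dense span in
$H^\infty(\T)$.
\end{theorem}

Neither Theorem \ref{thm:HM} nor Theorem \ref{thm:M} is used in the proofs. We do
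not know whether Theorem \ref{thm:H} holds for every measurable $E$. In that
generality, applying the Riesz projection to Theorem \ref{thm:L} as in
\cite[Cor.~1.2]{mih} gives the following.

\begin{corollary}
Under the hypotheses of Theorem \ref{thm:L}, the span of
$\{\vartheta^m,\,\varphi^n: m,n\geq0\}$ is weak-$^*$ dense in $BMOA(\T)$ and norm
dense in $H^p(\T)$, $1\leq p<\infty$.
\end{corollary}

\subsection{Heisenberg uniqueness pairs}

For a curve $\Gamma\subseteq\R^2$, possibly disconnected, let $AC(\Gamma)$ consist
of the finite complex measures that are absolutely continuous with respect to arc
length on $\Gamma$. Put
\[
\wh\mu(\xi_1,\xi_2)=\int e^{-i\pi(x_1\xi_1+x_2\xi_2)}\dm\mu(x_1,x_2),
\qquad \calX=\{(m,n)\in\Z^2: mn=0\}.
\]
Following \cite{hem1}, $(\Gamma,\calX)$ is called a \emph{Heisenberg uniqueness
pair} if the only $\mu\in AC(\Gamma)$ with $\wh\mu|_\calX=0$ is $\mu=0$.

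Let $\nu\neq0$ be a finite positive singular measure on $\R$, and let
\[
F_\nu(t)=\int_\R\frac{\dm\nu(s)}{t-s},\qquad
\Gamma_\nu=\{(t,F_\nu(t)): t\in\R\setminus\supp\nu\}.
\]
Both $e^{i\pi t}$ and $e^{-i\pi F_\nu(t)}$ are inner functions of infinite degree
in the upper half plane.

\begin{theorem}\label{thm:HUP}
Suppose that $e^{i\pi t}$ is injective on a measurable set $E\subseteq\R$ and
$e^{-i\pi F_\nu}$ is injective on $\R\setminus E$.
\begin{enumerate}[label=(\alph*)]
\item $(\Gamma_\nu,\calX)$ is a Heisenberg uniqueness pair.
\item Let $E$ be a finite union of intervals. If $\mu\in AC(\Gamma_\nu)$ and
$\wh\mu(-n,0)=\wh\mu(0,n)=0$ for all integers $n\geq0$, then $\wh\mu$ vanishes on
the quadrant $\xi_1\leq0\leq\xi_2$.
\end{enumerate}
Both conclusions hold if $\nu$ is carried by $(-1,1)$ and
$\int(1-s^2)^{-1}\dm\nu(s)\leq1$.
\end{theorem}

\noindent
In the last case, (a) is contained in \cite[Thm.~1.4]{mih} when $\supp\nu$ avoids
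$\pm1$. For the hyperbola, (b) is due to Hedenmalm and Montes-Rodr\'iguez
\cite{hem2,hem3}.

\begin{proof}
Each $\mu\in AC(\Gamma_\nu)$ is the image of $f(t)\dm t$ under
$t\mapsto(t,F_\nu(t))$, for some $f\in L^1(\R)$. Thus $\wh\mu(\xi_1,\xi_2)$ is the
integral of $f$ against $e^{-i\pi(\xi_1t+\xi_2F_\nu(t))}$, and this function is
bounded and analytic in the upper half plane when $\xi_1\leq0\leq\xi_2$. So (a)
and (b) follow from Theorems \ref{thm:L} and \ref{thm:H} by a Cayley transform.

For the last assertion take $E=(-1,1)$. The function $F_\nu$ is one-to-one on
$\R\setminus[-1,1]$, with values strictly between $-\int(1+s)^{-1}\dm\nu$ and
$\int(1-s)^{-1}\dm\nu$. These two numbers differ by at most $2$.
\end{proof}

The next example shows that sets other than arcs give new pairs.

\begin{example}
Let $J_1,J_2,\dots$ be a finite or infinite sequence of disjoint open
subintervals of $(2/5,3/5)$. Choose $s_k\in J_k+2k$ and put
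\[
E=\Big((-1,1)\setminus\bigcup_kJ_k\Big)\cup\bigcup_k(J_k+2k),\qquad
\nu=\tfrac12\delta_0+\sum_k\eps_k\delta_{s_k}.
\]
Then $e^{i\pi t}$ is injective on $E$. In the variable $x=1/t$,
\[
F_\nu=\frac x2+\sum_k\frac{\eps_kx}{1-s_kx}.
\]
The set $Y=\{1/t:t\notin E\}$ lies in $[-1,5/2]$ and has positive distance from
each $1/s_k$. If the $\eps_k>0$ are small enough, the sum therefore has Lipschitz
constant at most $1/100$ on $Y$. Then $F_\nu$ is a strictly increasing function
of $x\in Y$ with oscillation less than $2$, and Theorem \ref{thm:HUP} applies.

Any set that satisfies the hypothesis of Theorem \ref{thm:HUP} for this $\nu$
meets every neighbourhood of every pole of $F_\nu$, and contains no interval of
length greater than $2$. Hence no single arc will do, even for the rational
function $1/(2t)+\eps/(t-5/2)$. If there are infinitely many poles, no finite
union of arcs will do.
\end{example}

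\subsection{Structure of the paper}

Section \ref{sec:prelim} defines an operator $U$ such that every bounded function
differs from its Ces\`aro averages under $U^2$ by a function of $\vartheta$ plus a
function of $\varphi$. Section \ref{sec:counting} expresses the iterates of $U$
through counting functions in the disk. In Section \ref{sec:L} a maximum
principle shows that the averages tend to zero, which proves Theorem \ref{thm:L}.
In Section \ref{sec:H} we bound the conjugate functions of the averages uniformly
and deduce Theorem \ref{thm:H}.

\subsection{Basic notation and conventions}

\begin{enumerate}[label=\arabic*.,leftmargin=*,itemsep=4pt]
\item Normalised Lebesgue measure on $\T$ is $\sigma$. The indicator of a set $A$
is $\1_A$, and $L^\infty(A)$ consists of the functions in $L^\infty(\T)$ that
vanish off $A$.
\item The Poisson integral of $f$ is $P[f]$, and $\omega(z,A)=P[\1_A](z)$. The
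conjugate function is $\wt f$, and
$Qf=f+i\wt f=\wh f(0)+2\sum_{n>0}\wh f(n)z^n$.
\item For $a,z\in\D$ we put
\[
b_a(z)=\frac{z-a}{1-\overline az},\qquad G_a(z)=G(z,a)=-\log|b_a(z)|,\qquad
d(z,a)=\log\frac{1+|b_a(z)|}{1-|b_a(z)|}.
\]
Harnack's inequality for a positive harmonic function $u$ on $\D$ reads
$u(z)\geq e^{-d(z,a)}u(a)$.
\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

\subsection{Inner functions}\label{subsec:inner}

We recall some standard facts; see \cite{cmr,gar}. Let $\vartheta$ be a
non-constant inner function. Its degree is its number of zeros if it is a finite
Blaschke product, and is $\infty$ otherwise. Boundary values are always radial
limits. Preimages of null subsets of $\T$ under $\vartheta$ are null, and
\begin{equation}\label{eq:poisson}
P[f\circ\vartheta]=P[f]\circ\vartheta,\qquad f\in L^\infty(\T).
\end{equation}
Approximation by Fej\'er means shows that $f\circ\vartheta$ lies in the weak-$^*$
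closed span of the powers of $\vartheta$, and that the non-negative powers
suffice if $f\in H^\infty(\T)$. In particular, these closed spans are unchanged
when $\vartheta$ is replaced by $b_a\circ\vartheta$. If $\vartheta(0)=0$, then
$\vartheta$ preserves $\sigma$ and
\begin{equation}\label{eq:conj}
\wt{f\circ\vartheta}=\wt f\circ\vartheta,\qquad f\in L^2(\T).
\end{equation}

By Frostman's theorem, $b_a\circ\vartheta$ is a Blaschke product for all $a$
outside a set $\calE_\vartheta$ of logarithmic capacity zero. Such a set has
\emph{zero length}, meaning zero one-dimensional Hausdorff measure. If
$\vartheta$ is a Blaschke product with zeros $w_k$, the modulus of its angular
derivative is
\begin{equation}\label{eq:derivative}
|\vartheta'(\zeta)|=\sum_k\frac{1-|w_k|^2}{|\zeta-w_k|^2},\qquad\zeta\in\T,
\end{equation}
where the value $\infty$ means that there is no finite angular derivative.

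\subsection{Aleksandrov-Clark measures}

For $\alpha\in\T$, let $\mu_\alpha$ be the positive measure on $\T$ with Poisson
integral $(1-|\vartheta|^2)/|\alpha-\vartheta|^2$. We use three of its properties
\cite[Ch.~9]{cmr}:
\begin{enumerate}[label=(\arabic*)]
\item $\mu_\alpha$ is carried by $\{\zeta\in\T:\vartheta(\zeta)=\alpha\}$;
\item at each point of this set, $\mu_\alpha(\{\zeta\})=1/|\vartheta'(\zeta)|$,
with $1/\infty=0$;
\item $\int g\dm\sigma=\iint g\dm\mu_\alpha\dm\sigma(\alpha)$ for Borel
$g\geq0$ (Aleksandrov's disintegration theorem).
\end{enumerate}

Suppose that $\vartheta$ is injective on $E$. After removing a null set, $E$ is
Borel and $\vartheta:E\to\T$ is a Borel injection. It then maps Borel sets to
Borel sets, and $A\mapsto\sigma(\vartheta(A))$ is a measure on $E$. We also remove
a null set that carries the singular part of this measure. Then a Borel set
$A\subseteq E$ is null if and only if $\vartheta(A)$ is null. We always assume
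that this has been done. For $f\in L^\infty(E)$, define
$f^\vartheta\in L^\infty(\vartheta(E))$ by
\[
f^\vartheta(\vartheta(\zeta))=f(\zeta),\qquad\zeta\in E.
\]

\begin{lemma}\label{lem:fibre}
Let $\vartheta$ be injective on $E$. For $f\in L^\infty(E)$ and
$a\in\D\setminus\calE_\vartheta$,
\begin{equation}\label{eq:fibre}
P[f^\vartheta](a)=\sum_{\vartheta(w)=a}P[f](w),
\end{equation}
where the points $w\in\D$ are counted with multiplicity. If $\sigma(E)=1$, then
$\deg\vartheta=1$. If $E$ contains almost all of an open arc $I$, then
$\vartheta$ is analytic across $I$.
\end{lemma}

\begin{proof}
We may assume that $f\geq0$. Passing to $b_a\circ\vartheta$, we may also assume
that $a=0$ and that $\vartheta$ is a Blaschke product. By (1)--(3), for Borel
$g\geq0$,
\[
\int_Eg\dm\sigma=\int_{\vartheta(E)}\frac{g}{|\vartheta'|}\circ
(\vartheta|_E)^{-1}\dm\sigma.
\]
Taking for $g$ the indicator of $\{|\vartheta'|=\infty\}$ shows that
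$|\vartheta'|<\infty$ almost everywhere on $E$. Taking $g=f|\vartheta'|$ then
gives $\int f|\vartheta'|\dm\sigma=\int f^\vartheta\dm\sigma$. By
\eqref{eq:derivative}, this is \eqref{eq:fibre}.

With $f=\1_E$ we get $\sum_{\vartheta(w)=0}\omega(w,E)\leq1$. If $\sigma(E)=1$,
there is thus only one zero. If $E$ contains almost all of $I$, the zeros cannot
accumulate at a point of $I$, so the Blaschke product is analytic there.
\end{proof}

\subsection{The operator $U$}\label{subsec:U}

From now on $\vartheta$, $\varphi$ and $E$ are as in Theorem \ref{thm:L}. We write
\[
\vartheta_1=\vartheta,\quad\vartheta_2=\varphi,\quad E_1=E,\quad
E_2=\T\setminus E,\quad j'=3-j,
\]
with null sets removed from $E_1$ and $E_2$ as above. By \S\ref{subsec:inner} we
may assume that $\vartheta_1(0)=\vartheta_2(0)=0$. Both theorems are trivial if
one of the functions has degree $1$, so we assume that both degrees are at least
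$2$. Then $E_1$ and $E_2$ have positive measure, by Lemma \ref{lem:fibre}.

If both degrees equal $2$, we make a particular choice of the sets. Let
$p_j\in\D$ be the critical point of $\vartheta_j$. Then $\vartheta_j$ is $b_{p_j}^2$
followed by an automorphism, so its fibres are the orbits of the hyperbolic
half-turn $\iota_j$ about $p_j$. Non-degeneracy means that $p_1\neq p_2$. The
geodesic through $p_1$ and $p_2$ divides $\T$ into two open arcs, which each
$\iota_j$ interchanges. In this case we replace $E_1$ and $E_2$ by these arcs.

For $f\in L^\infty(E_j)$, define $Uf\in L^\infty(E_{j'})$ by
\begin{equation}\label{eq:U}
f+Uf=f^{\vartheta_j}\circ\vartheta_j,
\end{equation}
and extend $U$ linearly to $L^\infty(\T)$. Equivalently, let
$\tau=(\vartheta_j|_{E_j})^{-1}\circ\vartheta_j$ on the part of $E_{j'}$ where this
makes sense. Then $Uf=f\circ\tau$ where $\tau$ is defined, and $Uf=0$ elsewhere.
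Preimages of null sets under $\tau$ are null, so $U$ is a positive, weak-$^*$
continuous contraction, and $|Uf|=U|f|$. For an arc, $U^2$ is the adjoint of the
transfer operator used in \cite{mih}, which in turn follows \cite{hem1}.

Put
\[
\calA_N=\frac1N\sum_{n=0}^{N-1}U^{2n}.
\]
By telescoping,
\begin{equation}\label{eq:telescope}
f-\calA_Nf=\frac1N\sum_{n=1}^{N-1}\sum_{k=0}^{2n-1}(-1)^k\big(U^kf+U^{k+1}f\big).
\end{equation}
If $f\in L^\infty(E_j)$, then by \eqref{eq:U} each bracket is a bounded function
of $\vartheta_1$ or of $\vartheta_2$.

\section{Counting functions}\label{sec:counting}

\subsection{The counting operator}

Let $h_j(z)=\omega(z,E_j)$, so that $h_1,h_2>0$ and $h_1+h_2=1$. We first discard
a small subset of the disk. Let $X_0$ be the set of $z\in\D$ such that
$\vartheta_j(z)\in\calE_{\vartheta_j}$ or $\vartheta_j'(z)=0$ for some $j$, and
put
\[
X_{n+1}=\bigcup_{j=1,2}\vartheta_j^{-1}(\vartheta_j(X_n)),\qquad
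X=\bigcup_{n\geq0}X_n.
\]
A non-constant analytic function is locally bi-Lipschitz off a countable set, so
$X$ has zero length. Both $X$ and $\D\setminus X$ are unions of fibres of
$\vartheta_1$, and also of $\vartheta_2$. Define
\[
D_j=\{z\in\D\setminus X:h_j(z)>1/2\},\qquad
O(z)=\vartheta_j^{-1}(\vartheta_j(z))\setminus\{z\}\quad(z\in D_j).
\]
For $z\in D_j$, the function $b_{\vartheta_j(z)}\circ\vartheta_j$ is a Blaschke
product with simple zeros, and its zero set is $\{z\}\cup O(z)$. In particular,
$O(z)$ has $\deg\vartheta_j-1$ elements.

By \eqref{eq:poisson}, \eqref{eq:fibre} and \eqref{eq:U},
\begin{equation}\label{eq:one-step}
P[Uf](z)=\sum_{w\in O(z)}P[f](w),\qquad f\in L^\infty(E_j),\quad z\in D_j.
\end{equation}
Since $U\1_{E_j}\leq\1_{E_{j'}}$, this gives
$\sum_{w\in O(z)}h_j(w)\leq h_{j'}(z)<1/2$. Hence
\[
O(z)\subseteq D_{j'},\qquad z\in D_j.
\]
We can therefore iterate the operator
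\[
\calN u(z)=\sum_{w\in O(z)}u(w)
\]
on functions $u:D_1\cup D_2\to[0,\infty]$. These sums are Miheisi's generalised
counting functions \cite[\S3.2]{mih}, and for an arc the inclusion above
corresponds to \cite[Lemma~3.4]{mih}.

\begin{lemma}\label{lem:counting}
The following statements hold.
\begin{enumerate}[label=(\alph*),itemsep=3pt]
\item If $0\leq f\in L^\infty(E_1)$ and $n$ is odd, then
$P[U^nf]=\calN^nP[f]$ on $D_1$. In particular, $\calN^nh_1\leq1$ on $D_1$.
\item If $0\leq f\in L^\infty(E_2)$, then $P[U^2f]=\calN^2P[f]$ on $D_1$. In
particular, $\calN^2h_2\leq h_2$ on $D_1$.
\item If $z,a\in D_1$ and $n$ is odd, then $\calN^nG_a(z)=\calN^nG_z(a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) follow by iterating \eqref{eq:one-step}.

For (c), let $\calN_1$ and $\calN_2$ denote $\calN$ acting on the first and second
variable of a non-negative function of two variables. These operators commute.
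Put $\Delta=(D_1\times D_1)\cup(D_2\times D_2)$. For distinct $z,a\in D_j$, the
Blaschke factorisations of $b_{\vartheta_j(z)}\circ\vartheta_j$ and
$b_{\vartheta_j(a)}\circ\vartheta_j$ give
\[
\calN_1G(z,a)=G(\vartheta_j(z),\vartheta_j(a))-G(z,a)=\calN_2G(z,a).
\]
For $z=a$ the outer terms are equal because $G$ is symmetric. So
$\calN_1G=\calN_2G$ on $\Delta$. If $k+l$ is even, the values of
$\calN_1^k\calN_2^l\Phi$ on $\Delta$ depend only on $\Phi|_\Delta$. Hence
$\calN_1^{k+1}\calN_2^lG=\calN_1^k\calN_2^{l+1}G$ on $\Delta$ whenever $k+l=n-1$.
It follows that $\calN_1^nG=\calN_2^nG$ on $\Delta$.
\end{proof}

\subsection{Two estimates for harmonic measure}

Call a non-empty compact set $K\subseteq E_j$ \emph{regular} if
$h_j(r\zeta)\to1$ as $r\to1$, uniformly for $\zeta\in K$. By the theorems of Fatou
and Egorov, $E_j$ is an increasing union of regular sets, up to a null set. If
$E_j$ is open, all its non-empty compact subsets are regular.

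\begin{lemma}\label{lem:regular}
Let $K\subseteq E_1$ be regular, let $a\in\D$ and let $\eps>0$. There is a
constant $C_\eps$ such that
\[
\omega(w,K)\leq\eps h_1(w)+C_\eps G_a(w),\qquad w\in D_2.
\]
\end{lemma}

\begin{proof}
Put $\eta=\min\{\eps/576,1/4\}$. Choose $\delta_0\in(0,1)$ such that
$h_2((1-\delta)\zeta)\leq\eta$ for $\zeta\in K$ and $0<\delta<\delta_0$. Let
$w\in D_2$ and $\delta=\dist(w,K)$. If $\delta\geq\delta_0$, then
$\omega(w,K)\leq(1-|w|^2)/\delta_0^2$. This suffices, because
\[
G_a(w)\geq\tfrac12\big(1-|b_a(w)|^2\big)\geq\tfrac18(1-|a|^2)(1-|w|^2).
\]

Now let $\delta<\delta_0$. Take $\zeta\in K$ with $|\zeta-w|=\delta$, and put
$z=(1-\delta)\zeta$. For $\xi\in K$ we have
$|\xi-z|\leq|\xi-w|+2\delta\leq3|\xi-w|$, so
\begin{equation}\label{eq:upper}
\omega(w,K)\leq9(1-|w|^2)\int_\T\frac{\dm\sigma(\xi)}{|\xi-z|^2}
\leq\frac{9(1-|w|^2)}{\delta}.
\end{equation}
Since $h_2(z)<1/2<h_2(w)$, the geodesic segment from $w$ to $z$ contains a point
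$p$ with $h_1(p)=h_2(p)=1/2$. Harnack's inequality gives
$h_1(w)\geq\frac12e^{-d(w,p)}$ and $\eta\geq h_2(z)\geq\frac12e^{-d(p,z)}$. Also
$|1-\overline zw|=|\zeta-(1-\delta)w|\leq2\delta$. Therefore
\[
\eta h_1(w)\geq\frac{e^{-d(w,z)}}4\geq
\frac{(1-|w|^2)(1-|z|^2)}{16|1-\overline zw|^2}\geq\frac{1-|w|^2}{64\delta}.
\]
Together with \eqref{eq:upper}, this gives
$\omega(w,K)\leq576\eta h_1(w)\leq\eps h_1(w)$.
\end{proof}

\begin{lemma}\label{lem:sparse}
Let $0<s<1/2$. Every sequence in $\{h_2=s\}$ that tends to $\T$ has a subsequence
$(z_i)$ such that
\[
\sum_iG_{z_i}(w)\leq C_sh_1(w),\qquad w\in D_2,
\]
where $C_s$ depends only on $s$.
\end{lemma}

\begin{proof}
We may assume that the sequence converges to some $\zeta\in\T$. Its harmonic
measures then converge weakly to the point mass at $\zeta$, and each gives $E_1$
the mass $1-s>1/2$. We choose the subsequence together with arcs
$I_1\supseteq I_2\supseteq\cdots$ centred at $\zeta$. Given $I_i$, take $z_i$ so
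far out that $\omega(z_i,E_1\cap I_i)>1/2$. Then take $I_{i+1}$ so short that
$B_i=E_1\cap(I_i\setminus I_{i+1})$ satisfies $\omega(z_i,B_i)\geq1/2$.

Let $w\in D_2$ and $q_i=e^{-d(w,z_i)}$. Harnack's inequality gives both
$q_i\leq h_2(z_i)/h_2(w)\leq2s$ and $q_i\leq2\omega(w,B_i)$. Hence
\[
G_{z_i}(w)=\log\frac{1+q_i}{1-q_i}\leq\frac{2q_i}{1-2s}
\leq\frac{4\,\omega(w,B_i)}{1-2s}.
\]
The $B_i$ are disjoint subsets of $E_1$, so summing over $i$ proves the lemma.
\end{proof}

\section{Proof of Theorem \ref{thm:L}}\label{sec:L}

\subsection{Convergence of the averages}

The main step is the following.

\begin{proposition}\label{prop:decay}
If $K$ is a regular subset of $E_1$ or of $E_2$, then $\calA_N\1_K\to0$ in
$L^1(\T)$.
\end{proposition}

By symmetry we take $K\subseteq E_1$. Let $W$ be the weak-$^*$ limit of a
subsequence of $(U\calA_N\1_K)$, and put $u=P[W]$. Then $0\leq W\leq\1_{E_2}$, and
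$U^2W=W$ because $U$ is a weak-$^*$ continuous contraction. So by Lemma
\ref{lem:counting}(b),
\begin{equation}\label{eq:invariant}
0\leq u\leq h_2\quad\text{on }\D,\qquad \calN^2u=u\quad\text{on }D_1.
\end{equation}
Since $X$ has zero length, $h_2(X)$ is a null subset of $\R$. We can therefore fix
$s\in(0,1/2)$ such that the level set
\[
L=\{z\in\D:h_2(z)=s\}
\]
is contained in $D_1$. The function $h_2$ has both $0$ and $1$ as radial limits,
so $L$ meets every circle $|z|=r$ with $r$ close to $1$.

\begin{lemma}\label{lem:level}
We have $u(z)\to0$ as $|z|\to1$ with $z\in L$.
\end{lemma}

\begin{proof}
Otherwise there are $c>0$ and $z_i\in L$ with $|z_i|\to1$ and $u(z_i)\geq c$. We
may assume that $(z_i)$ satisfies the conclusion of Lemma \ref{lem:sparse}. Fix
$a\in D_1$ and put $\eps=c/2$. For odd $n$, the values of $\calN^nv$ on $D_1$
depend only on $v|_{D_2}$. Hence Lemmas \ref{lem:counting}, \ref{lem:regular} and
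\ref{lem:sparse} give, for odd $n$ and every $k\geq1$,
\begin{align*}
\sum_{i=1}^kP[U^n\1_K](z_i)
&\leq\eps\sum_{i=1}^k\calN^nh_1(z_i)+C_\eps\sum_{i=1}^k\calN^nG_a(z_i)\\
&\leq k\eps+C_\eps\,\calN^n\Big(\sum_{i=1}^kG_{z_i}\Big)(a)\\
&\leq k\eps+C_\eps C_s\,\calN^nh_1(a)\leq k\eps+C_\eps C_s.
\end{align*}
Averaging over odd $n$ and passing to the limit, we get
$kc\leq kc/2+C_\eps C_s$. This is false for large $k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:decay}]
\textbf{Case 1:} $\deg\vartheta_1=\deg\vartheta_2=2$.

With the choice of arcs made in \S\ref{subsec:U}, we have
$U^2f=f\circ\iota_1\circ\iota_2$ for $f\in L^\infty(E_1)$. The automorphism
$\iota_1\circ\iota_2$ is hyperbolic, and its fixed points are the endpoints of
$E_1$. Hence $U^{2n}\1_K\to0$ pointwise, and the claim follows by dominated
convergence.

\textbf{Case 2:} one of the degrees is at least $3$.

We show that $W=0$. Suppose not, so that $u>0$ on $\D$. By Lemma
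\ref{lem:level}, $u|_L$ attains its maximum at some $z_*\in L$. Put
$\kappa=u(z_*)/s>0$ and $\Omega=\{z\in\D:h_2(z)<s\}$. We claim that
\begin{equation}\label{eq:strict}
u<\kappa h_2\quad\text{on }\Omega.
\end{equation}
Let $v=\max\{u-\kappa h_2,0\}$ on $\Omega$ and $v=0$ on $\D\setminus\Omega$. Since
$u\leq\kappa h_2$ on $L$, the function $v$ is continuous, bounded and subharmonic
on $\D$. Its radial limit is $0$ at almost every point of $E_1$, because
$v\leq h_2$. The same holds at almost every point of $E_2$, because the radius
eventually stays outside $\Omega$. Thus $v=0$, that is, $u\leq\kappa h_2$ on
$\Omega$. If equality held at a point of $\Omega$, the harmonic function
$u-\kappa h_2$ would have a local maximum there, and so would vanish on all of
$\D$. Then $u=\kappa s$ on $L$, contrary to Lemma \ref{lem:level}. This proves
\eqref{eq:strict}.

The sum that defines $\calN^2h_2(z_*)$ has
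$(\deg\vartheta_1-1)(\deg\vartheta_2-1)\geq2$ terms, all positive. By Lemma
\ref{lem:counting}(b) it is at most $s$. Every point occurring in this sum
therefore lies in $\Omega$. Now \eqref{eq:invariant} and \eqref{eq:strict} give
\[
\kappa s=u(z_*)=\calN^2u(z_*)<\kappa\,\calN^2h_2(z_*)\leq\kappa s,
\]
which is absurd.

So every subsequential limit $W$ is zero, and $U\calA_N\1_K\to0$ weak-$^*$. Hence
$U^2\calA_N\1_K\to0$ weak-$^*$. This function differs from $\calA_N\1_K\geq0$ by
at most $1/N$, so $\int\calA_N\1_K\dm\sigma\to0$.
\end{proof}

\subsection{Completion of the proof}

Let $K$ be a regular subset of $E_1$ or $E_2$, and let $f\in L^\infty(K)$. Then
$|\calA_Nf|\leq\norm f_\infty\calA_N\1_K$, so $\calA_Nf\to0$ weak-$^*$ by
Proposition \ref{prop:decay}. By \eqref{eq:telescope}, $f$ lies in the weak-$^*$
closed span of $\{\vartheta^m,\,\varphi^n:m,n\in\Z\}$. Regular sets exhaust $E_1$
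and $E_2$ up to null sets, so this span is all of $L^\infty(\T)$. \qed

\section{Proof of Theorem \ref{thm:H}}\label{sec:H}

In this section $E$ is a finite union of arcs. We take $E_1$ and $E_2$ to be
disjoint finite unions of open arcs, with $\T\setminus(E_1\cup E_2)$ finite. By
Lemma \ref{lem:fibre}, $\vartheta_j$ is analytic across $E_j$, and its derivative
does not vanish there. Being injective off a null set, it is therefore a
diffeomorphism of $E_j$ onto $R_j=\vartheta_j(E_j)$, which is again a finite union
of arcs. In particular, no null set needs to be removed from $E_j$.

\subsection{A subinvariant weight}

For a finite union of arcs $R$, put
\[
\rho_R(\zeta)=\int_{\T\setminus R}\frac{\dm\sigma(\xi)}{|\zeta-\xi|^2},
\qquad\zeta\in R.
\]
This weight controls the conjugate function away from the support.

\begin{lemma}\label{lem:off}
There is a constant $C_R$ such that, for $f\in L^\infty(R)$,
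\[
|\wt f|\leq C_R\int_R|f|\rho_R\dm\sigma\quad
\text{almost everywhere on }\T\setminus R.
\]
\end{lemma}

\begin{proof}
Up to a finite set, $\T\setminus R$ is a finite, possibly empty, union of open
arcs. Let $J$ be one of them. For $\xi\in J$, the integral formula for the
conjugate function gives
\[
|\wt f(\xi)|\leq\int_R\frac{2|f(\zeta)|}{|\xi-\zeta|}\dm\sigma(\zeta)
\leq\int_R\frac{2|f(\zeta)|}{\dist(\zeta,J)}\dm\sigma(\zeta).
\]
If $\delta=\dist(\zeta,J)>0$, then the part of $J$ within distance $2\delta$ of
$\zeta$ has measure at least $c_J\delta$, where $c_J>0$ depends only on $J$. So
$\rho_R(\zeta)\geq c_J/(4\delta)$, and the lemma follows.
\end{proof}

For $f\in L^\infty(E_j)$, write $\norm f_\rho=\int_{E_j}|f|\rho_{E_j}\dm\sigma$.
In the half plane model with $E=(-1,1)$, the weight is a multiple of the density
$1/|1-t^2|$ that plays a central role in \cite{hem1,hem2}. Obtaining an invariant
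density as a marginal of $|\zeta-\xi|^{-2}$ is a classical device for boundary
maps of Fuchsian groups; see \cite{af}. The next lemma shows that it works here,
although there is no group.

\begin{lemma}\label{lem:weight}
For $f\in L^\infty(E_j)$,
\[
\norm f_\rho=\norm{Uf}_\rho+\int_{R_j}|f^{\vartheta_j}|\rho_{R_j}\dm\sigma.
\]
\end{lemma}

\begin{proof}
We may take $j=1$ and $f\geq0$, and we write $R=R_1$. For $\zeta\in E_1$ and Borel
$g\geq0$,
\begin{equation}\label{eq:kernel}
\int_\T\frac{g(\vartheta(\xi))}{|\zeta-\xi|^2}\dm\sigma(\xi)
=|\vartheta'(\zeta)|\int_\T\frac{g(\beta)}{|\vartheta(\zeta)-\beta|^2}
\dm\sigma(\beta).
\end{equation}
Indeed, if $g$ is bounded and vanishes near $\vartheta(\zeta)$, we divide the
identity $P[g\circ\vartheta](r\zeta)=P[g](\vartheta(r\zeta))$ by $1-r^2$ and let
$r\to1$. The general case follows by monotone convergence.

Let $\Lambda$ be the measure $|\zeta-\xi|^{-2}\dm\sigma(\zeta)\dm\sigma(\xi)$ on
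$\T^2$, and let $\Lambda_{kl}$ be the image of $\Lambda|_{E_k\times E_l}$ under
$\vartheta\times\vartheta$. Integrate \eqref{eq:kernel} over subsets of $E_1$ and
substitute $\alpha=\vartheta(\zeta)$. This gives the first of the identities
\[
\Lambda_{11}+\Lambda_{12}=\Lambda|_{R\times\T},\qquad
\Lambda_{11}+\Lambda_{21}=\Lambda|_{\T\times R},
\]
and the second follows by symmetry. The measure $\Lambda_{11}$ is carried by
$R\times R$. It is dominated by $\Lambda$, hence $\sigma$-finite, so it can be
cancelled. Thus
\[
\Lambda_{12}=\Lambda_{21}|_{R\times R}+\Lambda|_{R\times(\T\setminus R)}.
\]
Now integrate the function $(\alpha,\beta)\mapsto f^\vartheta(\alpha)$. The left
side gives $\norm f_\rho$, and the last term gives
$\int_Rf^\vartheta\rho_R\dm\sigma$. Since $f^\vartheta$ vanishes off $R$ and
$\Lambda_{21}$ is carried by $\T\times R$, the remaining term gives
$\int_{E_2}(f^\vartheta\circ\vartheta)\rho_{E_2}\dm\sigma=\norm{Uf}_\rho$.
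\end{proof}

\subsection{Conjugate functions of the averages}

The estimate that takes us from $L^\infty$ to $H^\infty$ is the following.

\begin{proposition}\label{prop:bounded}
Let $f\in C^\infty(\T)$ have compact support in $E_1$ or in $E_2$. Then
$\wt{U^nf}$ is bounded for each $n\geq0$, and
\[
\sup_{N\geq1}\norm{\wt{\calA_Nf}}_\infty<\infty.
\]
\end{proposition}

We do not try to bound $\wt{U^nf}$ uniformly in $n$. Instead we estimate the sums
$f+Uf+\dots+U^nf$. Up to the first term, these are alternately functions of
$\vartheta_1$ and of $\vartheta_2$. The next lemma then lets us estimate each
conjugate function on the set where the last term vanishes.

\begin{lemma}\label{lem:step}
There is a constant $C_0$ such that, for $j=1,2$ and $k\in L^\infty(E_j)$:
\begin{enumerate}[label=(\alph*),itemsep=3pt]
\item $|\wt k|\leq C_0\norm k_\rho$ almost everywhere on $E_{j'}$;
\item the function $g=k+Uk$ satisfies
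$\norm{\wt g}_\infty\leq
\max\{\norm{\wt g\,\1_{E_j}}_\infty,\;C_0\norm k_\rho\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is Lemma \ref{lem:off} with $R=E_j$. For (b), put $a=k^{\vartheta_j}$. By
\eqref{eq:U} and \eqref{eq:conj}, $\wt g=\wt a\circ\vartheta_j$, so
$\norm{\wt g}_\infty=\norm{\wt a}_\infty$. The essential supremum of $|\wt a|$ on
$R_j$ equals that of $|\wt g|$ on $E_j$. Almost everywhere off $R_j$, Lemmas
\ref{lem:off} and \ref{lem:weight} give
$|\wt a|\leq C_{R_j}\int_{R_j}|a|\rho_{R_j}\dm\sigma\leq C_{R_j}\norm k_\rho$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bounded}]
By symmetry, let $f$ be supported in $E_1$. Put $f_n=U^nf$. Then
$f_n\in L^\infty(E_{j(n)})$, where $j(n)=1$ for even $n$ and $j(n)=2$ for odd $n$.
The number
\[
M=\max\{\norm{\wt f}_\infty,\;C_0\norm f_\rho\}
\]
is finite. By Lemma \ref{lem:weight}, $\norm{f_n}_\rho\leq\norm f_\rho$. So by
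Lemma \ref{lem:step}(a),
\begin{equation}\label{eq:off}
|\wt{f_n}|\leq M\quad\text{almost everywhere off }E_{j(n)}.
\end{equation}
Let $S_N=f_0+\dots+f_{N-1}$. We prove by induction that
\begin{equation}\label{eq:linear}
\norm{\wt{S_N}}_\infty\leq3MN,\qquad N\geq1.
\end{equation}
This is clear for $N=1$. Assume it for some $N$, and put
\[
k=f_{N-1}+f_{N-3}+\cdots,\qquad g=k+Uk,
\]
where the sum ends with $f_0$ or $f_1$. Then $k\in L^\infty(E_{j(N-1)})$ and
$C_0\norm k_\rho\leq MN$. Moreover, $g=S_{N+1}$ if $N$ is odd, and
$g=S_{N+1}-f_0$ if $N$ is even. Almost everywhere on $E_{j(N-1)}$, the induction
hypothesis and \eqref{eq:off} give
\[
|\wt g|\leq|\wt{S_N}|+|\wt{f_N}|+|\wt{f_0}|\leq3MN+2M.
\]
By Lemma \ref{lem:step}(b), the same bound for $|\wt g|$ holds almost everywhere
on $\T$. Hence $\norm{\wt{S_{N+1}}}_\infty\leq3M(N+1)$, and \eqref{eq:linear}
follows.

In particular, each $\wt{f_n}$ is bounded. Finally,
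\[
N\calA_Nf=\sum_{n=0}^{N-1}f_{2n}=S_{2N}-\sum_{n=0}^{N-1}f_{2n+1}.
\]
By \eqref{eq:off}, the first expression gives $|\wt{\calA_Nf}|\leq M$ on $E_2$. By
\eqref{eq:off} and \eqref{eq:linear}, the second gives $|\wt{\calA_Nf}|\leq7M$ on
$E_1$.
\end{proof}

\subsection{Completion of the proof}

Let $V$ be the weak-$^*$ closed span of $\{\vartheta^m,\,\varphi^n:m,n\geq0\}$, and
let $f$ be as in Proposition \ref{prop:bounded}. We first show that $Qf\in V$.

Each function $U^kf+U^{k+1}f$ has the form $a\circ\vartheta_j$ with
$a\in L^\infty(\T)$. By \eqref{eq:conj},
\[
Q(U^kf+U^{k+1}f)=(Qa)\circ\vartheta_j.
\]
The left side is bounded, by Proposition \ref{prop:bounded}. Since $\vartheta_j$
preserves $\sigma$, it follows that $Qa\in H^\infty(\T)$, so the right side lies
in $V$. By \eqref{eq:telescope}, $Qf-Q\calA_Nf\in V$ for every $N$. The functions
$\calA_Nf$ are uniformly bounded and tend to $0$ in $L^1(\T)$ by Proposition
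\ref{prop:decay}. Hence $Q\calA_Nf\to0$ in $L^2(\T)$. By Proposition
\ref{prop:bounded} this sequence is bounded in $L^\infty(\T)$, so it tends to $0$
weak-$^*$. Thus $Qf\in V$.

Now let $\psi\in L^1(\T)$ annihilate $V$, and consider the distribution
\[
\ell(f)=\int_\T(Qf)\,\psi\dm\sigma,\qquad f\in C^\infty(\T).
\]
We have just seen that $\ell$ is supported on the finite set
$\T\setminus(E_1\cup E_2)=\{\zeta_1,\dots,\zeta_r\}$. So there are polynomials
$q_1,\dots,q_r$ such that
\[
\ell(z^n)=\sum_{i=1}^rq_i(n)\zeta_i^n,\qquad n\in\Z.
\]
This sequence satisfies a monic linear recurrence with constant coefficients. It
vanishes for $n<0$, since $Qz^n=0$ for such $n$. It therefore vanishes for all
$n$. Thus $\int z^n\psi\dm\sigma=0$ for $n\geq0$, and $\psi$ annihilates
$H^\infty(\T)$. By the Hahn--Banach theorem, $V=H^\infty(\T)$. \qed

\end{document}
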